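\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\T{\mathbb T}
\def\rd{\,\mathrm d}
\def\vol{\operatorname{vol}}
\newcommand{\Eq}{\ensuremath{(\mathbf E_\phi)}}
\newcommand{\Pres}{\ensuremath{(\mathbf P_\phi)}}

\title[Sharp conditions for constructing equilibrium states]{Sharp conditions for the geometric construction of equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Qiao showed that weighted volume on any unstable disk generates equilibrium states for all continuous potentials, assuming subexponential center-stable growth and a quantitative density of unstable leaves. For $C^2$ volume-preserving partially hyperbolic diffeomorphisms with one-dimensional center, we remove the quantitative hypothesis and prove a converse. The construction works if and only if no invariant measure has positive center exponent and no proper compact invariant set is a union of unstable leaves. In arbitrary center dimension we give a more general criterion, weaken the required rate of density, and show that the new rate is optimal.
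\end{abstract}

\maketitle

\section{Introduction}

An equilibrium state can often be obtained by putting a suitable density on a piece of unstable manifold and averaging its forward images. This paper asks exactly when that procedure succeeds on every such piece.

\subsection{Some history}

For uniformly hyperbolic systems, equilibrium states were classically built from Markov partitions \cite{Bow}. Pesin and Sinai \cite{PS} obtained Gibbs $u$-states of partially hyperbolic attractors by averaging images of leaf volume. Climenhaga, Pesin and Zelerowicz \cite{CPZ} treated other potentials by changing the reference measure, assuming that the center-stable direction is Lyapunov stable. Parmenter and Pollicott kept the leaf volume and introduced time-dependent densities, first for hyperbolic attractors \cite{PP1} and then for topologically mixing, Lyapunov stable partially hyperbolic ones \cite{PP2}. Dong and Qiao \cite{DQ} allowed subexponential growth in the center-stable direction, at the price of a quantitative mixing hypothesis.

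\subsection{Motivations}

Let $f$ be a $C^1$ diffeomorphism of a closed connected Riemannian manifold $M$. Let $W^u$ be an invariant foliation with $C^1$ leaves and continuous tangent bundle $E^u\ne0$. We always assume:
\begin{itemize}
\item[{\bf (F)}] for each $\e>0$ there is $\e'>0$ such that $f^{-n}W^u(x,\e')\subset W^u(f^{-n}x,\e)$ for all $x\in M$ and $n\ge0$.
\end{itemize}
This is the property of expanding foliations on which \cite{DQ} relies, and strong unstable foliations have it. An \emph{unstable disk} is an open leaf ball $D=W^u(x,\delta)$. Write $\lambda$ for the induced volume on a submanifold, $\Phi^u=-\log|\det Df|E^u|$, and $S_n\phi=\sum_{k<n}\phi\circ f^k$. For $\phi\in C(M)$ put
\begin{equation}\label{Z}
Z_n(D,\phi)=\int_{f^nD}e^{S_n\phi\circ f^{-n}}\rd\lambda=\int_De^{S_n(\phi-\Phi^u)}\rd\lambda,
\end{equation}
\[
\lambda_n=\frac{e^{S_n(\phi-\Phi^u)}}{Z_n(D,\phi)}\,\lambda|_D,\qquad \mu_n=\frac1n\sum_{k=0}^{n-1}f^k_*\lambda_n .
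\]
Let $P(\phi)$ be the topological pressure. We study two properties.
\begin{itemize}
\item[\Eq] For every unstable disk, all accumulation points of $\mu_n$ are equilibrium states for $\phi$.
\item[\Pres] For every unstable disk $D$, $\frac1n\log Z_n(D,\phi)\to P(\phi)$.
\end{itemize}
The second implies the first (Lemma \ref{upper}). Theorems 1.1 and 5.1 of \cite{DQ} give both, for all $\phi\in C(M)$, under three conditions.
\begin{itemize}
\item[{\bf (C1)}] $f$ is partially hyperbolic, or is $C^{1+\alpha}$ with unstable manifolds forming an expanding foliation, and there is a center-stable foliation $W^{cs}$.
\item[{\bf (C2)}] For each $\e>0$ there is an increasing sequence $g(n)=e^{o(n)}$ such that $d^{cs}(y,z)\le\e/g(n)$ implies $d^{cs}(f^ny,f^nz)\le\e$.
\item[{\bf (C3)}] For each unstable disk $D$ and each $\e>0$ there are times $h(n)=o(n)$ with
\begin{equation}\label{hit}
f^{h(n)}\overline D\cap W^{cs}(y,\e/g(n))\neq\varnothing\quad\text{for all }y\in M.
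\end{equation}
\end{itemize}
When $g$ is unbounded, {\bf (C3)} is verified in \cite{DQ} by means of exponential mixing, whereas topological mixing was enough in \cite{PP2}. This suggests the following sharp form of \cite[Questions 1.2 and 1.3]{DQ}.

\begin{question}
Can {\bf (C3)} be replaced by a qualitative assumption? If not, what is the optimal rate? Is {\bf (C2)} necessary?
\end{question}

\subsection{Main results}

We start with a criterion that involves one measure at a time and no center-stable foliation. Let $B_n(y,\e)$ be the Bowen ball, let $P_\nu(\phi)=h_\nu(f)+\int\phi\rd\nu$, and set
\[
R_n(D,\e)=\{y\in M: f^kD\cap B_n(y,\e)\ne\varnothing\text{ for some }0\le k\le\e n\}.
\]

\begin{definition}
An ergodic measure $\nu$ is {\bf reachable} if $\liminf_n\nu(R_n(D,\e))>0$ for every unstable disk $D$ and every $\e>0$. It is {\bf weakly reachable} if this holds with $\limsup$.
\end{definition}

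\begin{theorem}\label{A}
Let $\phi\in C(M)$. If $P(\phi)$ is the supremum of $P_\nu(\phi)$ over reachable measures, then \Pres\ and \Eq\ hold. If $f$ is partially hyperbolic, weakly reachable measures may be used instead.
\end{theorem}

This contains \cite[Theorem 1.1]{DQ}, and in the partially hyperbolic case it improves the rate.

\begin{corollary}\label{rate}
Let $f$ be partially hyperbolic and satisfy {\bf (C1)} and {\bf (C2)}. Suppose that for each $D$ and $\e$, \eqref{hit} holds with $\liminf_n h(n)/n=0$. Then \Pres\ and \Eq\ hold for all $\phi\in C(M)$.
\end{corollary}

Our central result is a characterization in which no rate appears. An invariant foliation is \emph{$f$-minimal} if $M$ is the only nonempty compact invariant union of leaves. This is weaker than minimality, which asks that each leaf be dense. When the center is one-dimensional, write
\[
\psi=\log\|Df|E^c\|,\qquad\chi^c(\nu)=\int\psi\rd\nu .
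\]

\begin{theorem}\label{B}
Let $f$ be partially hyperbolic with one-dimensional center. Assume either that $f$ is $C^2$ and preserves a smooth volume, or that $f$ is $C^1$ and $W^s$ is $f$-minimal. Then the following are equivalent:
\begin{enumerate}
\item \Eq\ holds for every $\phi\in C(M)$;
\item \Pres\ holds for every $\phi\in C(M)$;
\item $W^u$ is $f$-minimal, and $\chi^c(\nu)\le0$ for every invariant measure $\nu$.
\end{enumerate}
\end{theorem}

If $W^{cs}$ exists, the condition on exponents is equivalent to {\bf (C2)}; see \S\ref{oned}. In this class, therefore, the integrability in {\bf (C1)} is superfluous, {\bf (C2)} is necessary, and {\bf (C3)} can be replaced by $f$-minimality, which is also necessary.

When {\bf (C2)} fails, one can still ask which potentials are good. Say that a compact invariant union $Y$ of strong stable leaves has \emph{property} (SH) if every stable disk in $Y$ contains a point $z$ with $\limsup_n\frac1n\log\|Df^{-n}|E^c_z\|>0$. This is a weak form, for $f^{-1}$, of the property introduced by Pujals and Sambarino \cite{PuS}.

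\begin{theorem}\label{C}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism whose unstable foliation is $f$-minimal, and let $\phi\in C(M)$.
\begin{enumerate}
\item If $\phi$ has an ergodic equilibrium state whose exponents along $E^{cs}$ are all negative, then \Pres\ and \Eq\ hold.
\item Suppose that the center is one-dimensional and $M$ has property {\rm (SH)}. Then \Pres\ holds if and only if $\phi$ has an equilibrium state $\nu$ with $\chi^c(\nu)\le0$.
\end{enumerate}
\end{theorem}

The last theorem shows the limits of these statements.

\begin{theorem}\label{D}\leavevmode
\begin{enumerate}
\item For every $c>0$ there are a $C^1$ partially hyperbolic diffeomorphism of $\T^4$ with one-dimensional center and a smooth potential $\phi$ with the following properties. The foliation $W^u$ is minimal, {\bf (C1)} and {\bf (C2)} hold, and for all $D$ and $\e$, \eqref{hit} holds with $\limsup_n h(n)/n\le c$. Yet for an open dense set of $x$ and all small $\delta$, no accumulation point of $\mu_n$ is an equilibrium state for $\phi$.
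\item There is a $C^\infty$ example with the same properties, except that the bound on $h$ is polynomial. In it $g$ is polynomial too.
\item There is a $C^\infty$ volume-preserving partially hyperbolic diffeomorphism with two-dimensional center, zero center exponents and $f$-minimal strong foliations for which \Eq\ fails for some $\phi$.
\end{enumerate}
\end{theorem}

By Corollary \ref{rate} and part (1), a bound ``$h(n)\le H(n)$ for large $n$'' can replace $h(n)=o(n)$ in the partially hyperbolic case of \cite[Theorem 1.1]{DQ} if and only if $\liminf H(n)/n=0$. By part (2), neither topological mixing nor minimality of $W^u$ can replace {\bf (C3)} in general, even for smooth maps. In particular, the alternative assumed in Theorem \ref{B} cannot be dropped. By part (3), neither can the restriction on the center dimension.

\subsection{Comparison with other works}

The construction, and the passage from \Pres\ to \Eq, are due to Parmenter and Pollicott \cite{PP1}. The idea of offsetting subexponential center growth by fast density of unstable leaves appears in Wu \cite{Wu} and in \cite{DQ}.

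Zang \cite{Za} proved that the unstable Jacobian, integrated over $M$, grows at the rate of the unstable entropy if some measure of maximal unstable entropy has nonpositive center-stable exponents. That result concerns an average over disks, while \Pres\ concerns the worst disk. Lemma \ref{uniform} is a lower-bound counterpart of his uniform upper bound for volume growth, and we use disks tangent to cones for the same purpose as he does.

In Proposition \ref{SH} we place a contracting orbit segment before a neutral one. This device is used in \cite{DGS,YZ}, together with blenders, to approximate nonhyperbolic measures. The main step towards Theorem \ref{B} is Proposition \ref{stable}, which derives Lyapunov stability on an open set from the sign of the exponents alone. Its counting argument is in the spirit of the theory of resilient leaves \cite{GLW}. The first two examples combine Shub's skew products \cite{Sh} with a neutral fixed point as in \cite{HY}.

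The hypotheses of Theorem \ref{C}(2) are abundant. Crovisier and Potrie \cite[Theorem C, the remark after it, and Corollary D]{CP} establish them for the non-Anosov maps in a $C^1$-open and dense subset of each of two classes: the volume-preserving partially hyperbolic diffeomorphisms with one-dimensional center, and the partially hyperbolic diffeomorphisms of $\T^3$ isotopic to an Anosov automorphism. Theorem \ref{C} thus answers \cite[Problem 1.1]{DQ} for an open and dense set of Ma\~n\'e's examples.

\subsection{Further problems}

We do not obtain a characterization when $\dim E^c\ge2$. The example in Theorem \ref{D}(3) is not accessible, and we leave the following open.

\begin{problem}
Let $f$ be a smooth, accessible, volume-preserving partially hyperbolic diffeomorphism whose center exponents vanish for all invariant measures. Does \Pres\ hold for all $\phi\in C(M)$?
\end{problem}

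\subsection*{Structure of this paper}
Section \ref{prelim} lists the known facts that we need. Theorem \ref{A} and Corollary \ref{rate} are proved in Section \ref{secA}, Theorem \ref{C} in Section \ref{secC}, and Theorem \ref{B} in Section \ref{secB}. Section \ref{secD} contains the examples.

\section{Preliminaries}\label{prelim}

\subsection{Entropy and pressure}

Throughout, $L>1$ bounds $\|Df^{\pm1}\|$, $\omega$ is the modulus of continuity of $\phi$, and $\|\phi\|$ is its supremum norm. We denote the lower and upper limits of $\frac1n\log Z_n(D,\phi)$ by $\underline P(D,\phi)$ and $\overline P(D,\phi)$.

By the variational principle, $P(\phi)$ is the supremum of $P_\nu(\phi)$ over ergodic $\nu$. Misiurewicz's proof of it \cite[Theorem 9.10]{Wa} shows that, for a finite partition $\xi$ and $1\le q<n$,
\begin{equation}\label{Mis}
\frac1nH_{\lambda_n}(\xi_0^{n-1})\le\frac1qH_{\mu_n}(\xi_0^{q-1})+\frac{2q}n\log\operatorname{Card}\xi,\qquad \xi_0^{n-1}=\bigvee_{i=0}^{n-1}f^{-i}\xi .
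\end{equation}

Let $\nu$ be ergodic. The function $y\mapsto\liminf_n-\frac1n\log\nu(B_n(y,\e))$ does not increase along orbits, so it equals a constant $h_\nu(\e)$ almost everywhere. By Brin and Katok \cite{BK}, $h_\nu(\e)\to h_\nu(f)$ as $\e\to0$.

\subsection{Partial hyperbolicity}

We call $f$ \emph{partially hyperbolic} if there is a dominated splitting $TM=E^{cs}\oplus E^u$ with $E^u$ uniformly expanded. Then $W^u$ denotes the strong unstable foliation. Every connected submanifold tangent to $E^u$ lies in one of its leaves \cite{HPS}. There is a metric in which expansion and domination are seen in one step \cite{Go}. By uniform continuity, for fixed $R$ the oscillation of $S_n\phi$ on $f^{-n}W^u(z,R)$ is $o(n)$, uniformly in $z$.

\begin{lemma}\label{minimal}
Suppose that $W^u$ is $f$-minimal, and let $\delta,r>0$. There is $k_0$ such that for all $x,y\in M$ one can find $1\le k\le k_0$ and $z\in B(y,r)$ with $W^u(z,1)\subset f^kW^u(x,\delta)$.
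\end{lemma}

\begin{proof}
Fix $x$ and $y$. The closure of the union of the leaves through the $\omega$-limit set of $x$ is $M$, so one of these leaves meets $B(y,r)$. The set $f^kW^u(x,\delta/2)$ contains a ball about $f^kx$ whose radius tends to infinity. Continuity of the foliation therefore gives $k$ and $z$, and the same $k$ works for nearby pairs. Conclude by compactness.
\end{proof}

\subsection{One-dimensional center}\label{oned}

We say that $f$ has \emph{one-dimensional center} if there is a dominated splitting $E^{cs}=E^s\oplus E^c$ with $E^s\neq0$ uniformly contracted and $\dim E^c=1$. Then $\|Df^n|E^{cs}\|\le Ce^{S_n\psi}$, and the oscillation of $S_n\psi$ on stable disks of radius $1$ is uniformly $o(n)$.

A \emph{center arc} is a compact $C^1$ curve $\gamma$, of length $|\gamma|>0$, with nonvanishing tangent in $E^c$. Let $W^u(\gamma,\delta)$ be the union of the disks $W^u(x,\delta)$ over the interior points $x$ of $\gamma$. We use the following facts, where $\e_0>0$ is small.
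\begin{itemize}
\item[(a)] A center arc contained in a ball of radius $r\le\e_0$ has length at most $3r$. This follows from the continuity of $E^c$.
\item[(b)] If $|\gamma|,\delta\le\e_0$, then $W^u(\gamma,\delta)$ is a $C^1$ disk tangent to $E^c\oplus E^u$; see \cite[\S3]{BBI}. By transversality, its projection $\pi$ to $\gamma$ along unstable disks is well defined, continuous, and injective on every center arc in $W^u(\gamma,\delta)$. Likewise, $W^s(\gamma,\delta)$ is a $C^1$ disk tangent to $E^{cs}$.
\item[(c)] The map $\nu\mapsto h_\nu(f)$ is upper semicontinuous \cite{DFPV}. In particular, equilibrium states exist.
\item[(d)] An ergodic measure with $\chi^c>0$ is a weak* limit of periodic measures \cite[Proposition 1.4]{Cr}.
\item[(e)] If $\chi^c\le0$ for all invariant measures, then $\max_MS_n\psi\le o(n)$. Otherwise a limit of empirical measures would have $\chi^c>0$.
\end{itemize}
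If $W^{cs}$ exists, (e) shows that nonpositive center exponents imply {\bf (C2)}. Conversely, by (d) a positive exponent yields a periodic point with an expanding direction in its center-stable leaf, which violates {\bf (C2)}.

\section{Constructing equilibrium states from every disk}\label{secA}

The first lemma is the argument of \cite{PP1}. We include it to show that no further hypothesis is used.

\begin{lemma}\label{upper}
If $\mu_{n_k}\to\mu$, then $\limsup_k\frac1{n_k}\log Z_{n_k}(D,\phi)\le P_\mu(\phi)$. Consequently $\overline P(D,\phi)\le P(\phi)$, and \Pres\ implies \Eq.
\end{lemma}

\begin{proof}
For small $\e$, two points of a leaf with $d^u\le2L\e$ and $d\le\e$ satisfy $d^u\le2\e$. Cover $D$ by finitely many sets $D_i$ of leaf diameter at most $2\e$. Take a finite partition $\xi$ of diameter less than $\e$ with $\mu$-null boundaries. If $A\in\xi_0^{n-1}$, then by induction $f^j(A\cap D_i)$ has leaf diameter at most $2\e$ for $j<n$. So $\lambda(f^n(A\cap D))\le C$, with $C$ independent of $n$ and $A$. Hence
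\[
\lambda_n(A)\le C\,Z_n(D,\phi)^{-1}e^{S_n\phi(y)+n\omega(\e)}\quad\text{for all }y\in A.
\]
Taking logarithms and integrating against $\lambda_n$ gives
\[
\log Z_n(D,\phi)\le H_{\lambda_n}(\xi_0^{n-1})+n\int\phi\rd\mu_n+n\omega(\e)+\log C .
\]
Apply \eqref{Mis}, and let $k\to\infty$, $q\to\infty$ and $\e\to0$, in this order.
\end{proof}

\begin{lemma}\label{lower}
If $\nu$ is reachable, then $\underline P(D,\phi)\ge P_\nu(\phi)$ for every unstable disk $D$. If $\nu$ is weakly reachable, then $\overline P(D,\phi)\ge P_\nu(\phi)$.
\end{lemma}

\begin{proof}
Let $D=W^u(x,\delta)$, $D'=W^u(x,\delta/2)$ and $0<\tau<1$. Choose $\e<\min\{\tau,\delta/2\}$ with $\omega(\e)<\tau$ and $h_\nu(4\e)>h_\nu(f)-\tau$. There is $\kappa>0$ such that, for all large $n$ (respectively, for infinitely many $n$), the points $y\in R_n(D',\e)$ with
\[
\nu(B_n(y,4\e))\le e^{-n(h_\nu(f)-\tau)},\qquad S_n\phi(y)\ge n\Big(\int\phi\rd\nu-\tau\Big)
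\]
form a set of measure at least $\kappa$. On a subset of measure at least $\kappa/(n+1)$, the same $k\le\e n$ serves in the definition of $R_n$. A maximal $(n,4\e)$-separated set $E$ in this subset has at least $\frac\kappa{n+1}e^{n(h_\nu(f)-\tau)}$ points. For $y\in E$ choose $z_y\in D'$ with $f^kz_y\in B_n(y,\e)$.

Let $(1+\e)n\le m\le(1+2\e)n$. The balls $B_m(z_y,\e)$ are disjoint. By {\bf (F)}, the set $f^{-m}W^u(f^mz_y,\e')$ lies in $D\cap B_m(z_y,\e)$, and on it
\[
S_m\phi\ge S_n\phi(y)-2n\tau-2\e n\|\phi\|.
\]
Leaf balls of radius $\e'$ have volume at least some $c>0$. Therefore
\[
Z_m(D,\phi)\ge\frac{c\kappa}{n+1}\exp\big(n(P_\nu(\phi)-4\tau-2\tau\|\phi\|)\big).
\]
This covers all large $m$ (respectively, infinitely many $m$). Let $\tau\to0$.
\end{proof}

The next lemma passes from a subsequence to the whole sequence. The first integral in \eqref{Z} defines $Z_n(\Delta,\phi)$ for any $C^1$ disk $\Delta$.

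\begin{lemma}\label{uniform}
Let $f$ be partially hyperbolic, and suppose that $\overline P(D,\phi)>0$ for every unstable disk $D$. Then $\inf_nZ_n(\Delta,\phi)>0$ for every $C^1$ disk $\Delta$ of dimension $\dim E^u$ transverse to $E^{cs}$.
\end{lemma}

\begin{proof}
The statement does not depend on the metric, so we use an adapted one. The cone of aperture $\alpha$ about $E^u$ is then forward invariant for every $\alpha$. Fix a small $\rho$. Let $\mathcal D_\alpha$ consist of the $C^1$ disks of dimension $\dim E^u$ that are tangent to this cone and are intrinsic balls of radius $\rho$. Call $m\ge1$ \emph{good} for $\Delta\in\mathcal D_\alpha$ if $f^m\Delta$ contains balls $\Delta_i$ of radius $\rho$, with disjoint closures inside $f^m\Delta$, such that
\[
\sum_i\exp\Big(\inf_{f^{-m}\Delta_i}S_m\phi\Big)>1 .
\]
The $\Delta_i$ again belong to $\mathcal D_\alpha$.

Each $W^u(x,\rho)$ has a good time. Indeed, $Z_m(W^u(x,\rho/2),\phi)\ge e^{cm}$ for some $c>0$ and infinitely many $m$. Let $\{z_i\}$ be a maximal $4\rho$-separated subset of $f^mW^u(x,\rho/2)$ in the leaf metric, and put $\Delta_i=W^u(z_i,\rho)$. For large $m$ the closures of these balls lie in $f^mW^u(x,\rho)$. The balls $W^u(z_i,4\rho)$ cover $f^mW^u(x,\rho/2)$ and have bounded volume, and $S_m\phi$ oscillates by $o(m)$ on their preimages. So the sum above is at least $e^{cm-o(m)}$.

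Next, there are $\alpha$ and $N$ such that every $\Delta\in\mathcal D_\alpha$ has a good time $m\le N$. Otherwise take $\Delta^j\in\mathcal D_{1/j}$ with no good time up to $j$. A subsequence converges in the $C^1$ topology to a ball tangent to $E^u$, that is, to some $W^u(x,\rho)$. A good time for the limit is good for all $C^1$-close disks, a contradiction.

Let $a_n=\inf_{\Delta\in\mathcal D_\alpha}Z_n(\Delta,\phi)>0$. If $n\ge N$ and $m\le N$ is good for $\Delta$, then
\[
Z_n(\Delta,\phi)\ge\sum_i\exp\Big(\inf_{f^{-m}\Delta_i}S_m\phi\Big)Z_{n-m}(\Delta_i,\phi)\ge a_{n-m}.
\]
By induction $a_n\ge\min_{j<N}a_j$ for all $n$. Finally, any disk as in the statement has an iterate containing a member of $\mathcal D_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion follows from Lemmas \ref{upper} and \ref{lower}. For the second, Lemma \ref{lower} gives $\overline P(D,\phi)\ge P(\phi)$ for all $D$. Lemma \ref{uniform}, applied to $\phi-P(\phi)+\tau$, then gives $\underline P(D,\phi)\ge P(\phi)-\tau$ for every $\tau>0$.
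\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
By {\bf (C2)}, $W^{cs}(y,\e/g(n))\subset B_n(y,2\e)$. Applying \eqref{hit} to a disk whose closure lies in $D$, we get $R_n(D,2\e)=M$ whenever $h(n)\le2\e n$. So all ergodic measures are weakly reachable, and Theorem \ref{A} applies. The same argument shows that under {\bf (C1)}--{\bf (C3)} they are all reachable.
\end{proof}

\section{The sign of the center exponent}\label{secC}

\subsection{Nonpositive exponents}

In this subsection $f$ is partially hyperbolic and $W^u$ is $f$-minimal.

\begin{lemma}\label{contract}
Given an unstable disk $D$, an integer $N\ge1$ and $\e,\eta,K>0$, there is $k_0$ with the following property. If $y\in M$ and $n\ge1$ satisfy
\begin{equation}\label{contr1}
\sum_{i<j}\log\|Df^N|E^{cs}_{f^{iN}y}\|\le K-\eta j\quad\text{for }0\le j\le n/N,
\end{equation}
then $f^kD$ meets $B_n(y,\e)$ for some $k\le k_0$. If the center is one-dimensional, the same is true with \eqref{contr1} replaced by
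\begin{equation}\label{contr2}
S_j\psi(y)\le K-\eta j\quad\text{for }0\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
The plaque family theorem \cite[Theorem 5.5]{HPS} gives a continuous, locally invariant family of $C^1$ disks $V_z$, with $V_z$ tangent to $E^{cs}_z$ at $z$. Write $V_z(r)$ for the ball of radius $r$ about $z$ in $V_z$. Choose $r<\e L^{-N}$ so small that
\[
f^NV_z(r')\subset V_{f^Nz}\big(e^\eta\|Df^N|E^{cs}_z\|\,r'\big)\quad\text{for all $z$ and all }r'\le r .
\]
By \eqref{contr1} and induction, $f^{jN}V_y(e^{-K}r)\subset V_{f^{jN}y}(r)$ for $j\le n/N$. Thus $V_y(e^{-K}r)\subset B_n(y,\e)$. By uniform transversality, this plaque meets $W^u(z,1)$ whenever $d(z,y)$ is smaller than a constant independent of $y$ and $n$. Now apply Lemma \ref{minimal}.

For one-dimensional center, $\log\|Df^N|E^{cs}\|\le S_N\psi+\log C$. So \eqref{contr2} implies \eqref{contr1} once $N$ is large in terms of $\eta$.
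\end{proof}

\begin{proposition}\label{negative}
An ergodic measure $\nu$ whose exponents along $E^{cs}$ are all negative is reachable.
\end{proposition}

\begin{proof}
Choose $N$ and $\eta>0$ with $\int\log\|Df^N|E^{cs}\|\rd\nu<-\eta$. By Birkhoff's theorem for $f^N$, there are $K$ and a set of positive measure on which \eqref{contr1} holds for all $n$. By Lemma \ref{contract}, this set lies in $R_n(D,\e)$ for large $n$.
\end{proof}

\begin{proposition}\label{SH}
Suppose that the center is one-dimensional and that $Y$ has property {\rm (SH)}. Then every ergodic measure $\nu$ on $Y$ with $\chi^c(\nu)\le0$ is reachable.
\end{proposition}

\begin{proof}
We first find $N$ such that for every $y\in Y$ there are $z\in Y$ and $1\le m\le N$ with
\begin{equation}\label{block}
f^m\overline{W^s(z,1)}\subset W^s(y,1),\qquad S_m\psi<-1\ \text{ on }\overline{W^s(z,1)} .
\end{equation}
Given $y$, property (SH) provides $y'\in W^s(y,1/2)$ and $c>0$ such that $S_m\psi(f^{-m}y')\le-cm$ for infinitely many $m$. Since $S_m\psi$ oscillates by $o(m)$ on unit stable disks, $z=f^{-m}y'$ satisfies \eqref{block} for a large such $m$. The same $m$ works for the points of $Y$ near $y$, and compactness gives $N$.

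Apply \eqref{block} $q$ times, each time with the previous $z$ as the new $y$. We obtain $z\in Y$ and $m\in[q,qN]$ with
\begin{equation}\label{prefix}
f^mz\in W^s(y,1),\qquad S_j\psi(z)\le K_1-j/N\quad\text{for }0\le j\le m,
\end{equation}
where $K_1=N\|\psi\|+1$.

Fix $D$ and $\e$, and choose $0<\eta<\min\{1/(2N),\e/(6N^2)\}$. By Birkhoff's theorem there are $K_2>0$ and $G\subset Y$ with $\nu(G)>0$ such that $S_j\psi\le K_2+2\eta j$ on $W^s(y,1)$ for all $y\in G$ and $j\ge0$. Choose $l$ so that $f^jW^s(y,1)$ has diameter less than $\e/2$ for all $j\ge l$ and all $y$.

Given $y\in G$ and $n$, take $z$ and $m$ as in \eqref{prefix} with $q=\lceil6N\eta(n+l)\rceil$. For $0\le j\le n+l$ we have $m(1/N-\eta)\ge3\eta j$, and so
\[
S_{m+j}\psi(z)\le K_1+K_2-m/N+2\eta j\le K_1+K_2-\eta(m+j).
\]
Thus $z$ satisfies \eqref{contr2} up to time $m+l+n$, with constants independent of $y$ and $n$. By Lemma \ref{contract}, $f^kD$ meets $B_{m+l+n}(z,\e/2)$ for some $k\le k_0$. Hence $f^{k+m+l}D$ meets $B_n(f^ly,\e)$. Since $k+m+l\le6N^2\eta n+O(1)$, we get $f^lG\subset R_n(D,\e)$ for large $n$.
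\end{proof}

\subsection{Positive exponents}

\begin{proposition}\label{obstruction}
Let $f$ have one-dimensional center. For all $\phi\in C(M)$ and $t\in[0,1]$,
\[
\inf_D\overline P(D,\phi)\le P(\phi-t\psi).
\]
\end{proposition}

\begin{proof}
We may add constants to $\phi$, so it suffices to show that $P(\phi-t\psi)\ge0$ if $\overline P(D,\phi)>0$ for all $D$. Fill a small box smoothly with disks of dimension $\dim E^u$ tangent to a cone about $E^u$. Projection to $E^u$ along $E^{cs}$ commutes with $Df$, so the Jacobian of $f^n$ along these disks is uniformly comparable to $e^{-S_n\Phi^u}$. Lemma \ref{uniform} and Fubini's theorem give
\begin{equation}\label{fubini}
\inf_n\int_Me^{S_n(\phi-\Phi^u)}\rd\vol>0 .
\end{equation}

Let $\eta>0$, and let $F$ be either $E^u$ or $E^c\oplus E^u$. For small $\e$ we have the standard estimate
\begin{equation}\label{volume}
\vol B_n(z,\e)\le Ce^{\eta n}\,|\det Df^n|F_z|^{-1}.
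\end{equation}
To see it, use exponential charts of an adapted metric along the orbit of $z$, and slice $B_n(z,\e)$ by planes parallel to $F_z$. On $\e$-balls, $f$ is $C^1$-close to its derivative. By domination, the chords and tangent planes of the first $n-1$ images of a slice stay in a thin cone about $F$. So the last image lies in a Lipschitz graph of bounded volume, and the Jacobian along the slice is at least $C^{-1}e^{-\eta n}|\det Df^n|F_z|$. Integrating over the slices gives \eqref{volume}.

A weighted geometric mean of the two cases of \eqref{volume} is
\[
\vol B_n(z,\e)\le Ce^{\eta n}e^{S_n(\Phi^u-t\psi)(z)}.
\]
Let $E_n$ be a maximal $(n,\e)$-separated set. For small $\e$, the integral in \eqref{fubini} is then at most $Ce^{2\eta n}\sum_{z\in E_n}e^{S_n(\phi-t\psi)(z)}$. Hence $P(\phi-t\psi)\ge-2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Part (1) follows from Proposition \ref{negative} and Theorem \ref{A}.

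For (2), an equilibrium state with $\chi^c\le0$ has an ergodic component that is an equilibrium state with $\chi^c\le0$. Proposition \ref{SH} and Theorem \ref{A} then give \Pres.

Conversely, assume \Pres. For $0<t\le1$ let $\nu_t$ be an equilibrium state for $\phi-t\psi$. By Proposition \ref{obstruction},
\[
P(\phi)\le P_{\nu_t}(\phi)-t\chi^c(\nu_t)\le P(\phi)-t\chi^c(\nu_t).
\]
So $\chi^c(\nu_t)\le0$, and $P_{\nu_t}(\phi)\to P(\phi)$ as $t\to0$. By (c), any accumulation point of $\nu_t$ is an equilibrium state for $\phi$ with $\chi^c\le0$.
\end{proof}

\section{Removing condition (C3)}\label{secB}

In this section the center is one-dimensional. We shall show that a measure is either reachable in bounded time, or carried by a proper compact invariant union of stable leaves. Preservation of volume forces property (SH) on such a set.

\subsection{Stable center arcs}

Call a center arc $\sigma$ \emph{$\e$-stable} if $|f^n\sigma|\le\e$ for all $n\ge0$. Let $O_\e$ be the interior of
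\[
\{y\in M: W^s(f^ky)\text{ meets an $\e$-stable arc for some }k\ge0\}.
\]
This set is invariant and is a union of stable leaves. By continuity of $W^s$, the same is true of $O_\e$.

\begin{proposition}\label{stable}
If $\chi^c\le0$ for all invariant measures, then $O_\e\ne\varnothing$ for every $\e>0$.
\end{proposition}

\begin{proof}
We may assume $\e\le\min\{\e_0,1\}$. Put $\delta=\e/5$. We claim that for every $N$ there is a center arc $\gamma_N$ of length $\delta$ such that
\begin{equation}\label{claim}
|f^n\sigma|\le\e\quad\text{for all center arcs }\sigma\subset W^u(\gamma_N,\delta)\text{ and all }0\le n\le N .
\end{equation}

Suppose that this fails for some $N$. Let $\gamma$ be any center arc of length $\e$, and choose disjoint subarcs $\gamma^1,\gamma^2$ of length $\delta$. For $i=1,2$ there are a center arc $\sigma^i\subset W^u(\gamma^i,\delta)$ and $n_i\le N$ such that, after shortening $\sigma^i$, we have $|f^{n_i}\sigma^i|=\e$. Call the two arcs $f^{n_i}\sigma^i$ the children of $\gamma$. By (b), the maps $\pi\circ f^{-n_i}$ embed them in $\gamma$ with disjoint images.

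Repeat this for $j$ generations. We get $2^j$ center arcs of length $\e$, embedded disjointly in $\gamma$. One of them, $\gamma'$, has an image $I$ of length at most $2^{-j}$. Let $n\le Nj$ be the sum of the times along its ancestry. Take $C$ and $\theta<1$ with $\|Df^{-k}|E^u\|\le C\theta^k$ for all $k\ge0$. The embedding of $\gamma'$ involves $j$ projections, each moving points by at most $\delta$ along unstable leaves. So every point of $f^{-n-k}\gamma'$ is within $Cj\theta^k$ of $f^{-k}I$. Hence $f^{-n-k}\gamma'$ lies in a ball of radius
\[
Cj\theta^k+L^k2^{-j}.
\]
Fix $a\in(0,1)$ with $L^a<2$ and take $k=\lfloor aj\rfloor$. For large $j$ this radius is at most $e^{-bj}$, where $b>0$ does not depend on $j$. By (a), $|f^{-n-k}\gamma'|\le3e^{-bj}$. But $|\gamma'|=\e$ and $n+k\le(N+1)j$. For large $j$ this contradicts (e), and the claim follows.

By the Arzel\`a--Ascoli theorem and the continuity of $E^c$, a subsequence of $\gamma_N$ converges in the $C^1$ topology to a center arc $\gamma_\infty$. Let $S=W^u(\gamma_\infty,\delta)$ and $x\in S$. By continuity of $W^u$, along the subsequence there are points $x_N\in W^u(\gamma_N,\delta)$ that tend to $x$ and stay at distance more than some $c>0$ from the boundaries of these disks. The disks are tangent to $E^c\oplus E^u$, so Peano's theorem gives center arcs of length $c$ through $x_N$ inside them. By \eqref{claim}, any limit of these arcs is an $\e$-stable arc through $x$.

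Since $S$ is transverse to $W^s$ and of complementary dimension, the union of the stable leaves through $S$ is open. It is therefore contained in $O_\e$.
\end{proof}

\begin{lemma}\label{open}
Suppose that $W^u$ is $f$-minimal. If $\nu$ is ergodic and $\nu(O_\e)>0$ for every $\e>0$, then $\nu$ is reachable.
\end{lemma}

\begin{proof}
Fix $D$ and $\e$. Let $G_i$ be the Borel set of points $y$ such that $f^iD$ meets $B_n(y,2\e)$ for all $n$. Let $y\in O_\e$, so that $W^s(f^ky)$ meets an $\e$-stable arc $\sigma$ for some $k$. By (b) and Lemma \ref{minimal}, some $f^iD$ contains a point $z$ whose stable leaf meets $\sigma$. Then $\limsup_jd(f^jz,f^{k+j}y)\le\e$, and so $f^{k+l}y\in G_{i+l}$ for large $l$.

Thus $O_\e\subset\bigcup_{i,k}f^{-k}G_i$, and some $G_i$ has positive measure. It lies in $R_n(D,2\e)$ for large $n$.
\end{proof}

\subsection{Stable laminations of conservative maps}

For a $C^2$ map, a \emph{Gibbs $u$-state} is an invariant measure with absolutely continuous conditional measures on strong unstable leaves. Accumulation points of averaged images of normalized volume on an unstable disk are Gibbs $u$-states \cite{PS}. The support of a Gibbs $u$-state is a union of unstable leaves \cite[\S11.2]{BDV}. We also use \cite[Theorem A]{LY}: an invariant measure has absolutely continuous conditional measures on Pesin unstable manifolds if and only if its entropy is the integral of the sum of its positive exponents.

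\begin{lemma}\label{conservative}
Let $f$ be $C^2$ and volume-preserving, and assume condition {\rm (3)} of Theorem \ref{B}. Then every compact invariant union of stable leaves $Y\ne M$ has property {\rm (SH)}.
\end{lemma}

\begin{proof}
Suppose that $\limsup\frac1n\log\|Df^{-n}|E^c\|\le0$ at every point of a stable disk in $Y$. Let $m$ be the normalized volume on this disk, and let $\nu$ be an accumulation point of $\frac1n\sum_{k=1}^nf_*^{-k}m$. Then $\nu$ is a Gibbs $u$-state of $f^{-1}$ supported in $Y$. Fatou's lemma gives $\chi^c(\nu)\ge0$. No ergodic component has positive center exponent, so the center exponent vanishes $\nu$-almost everywhere.

The Pesin manifolds of $\nu$ are therefore the strong leaves. By \cite{LY} applied to $f^{-1}$, and then by preservation of volume,
\[
h_\nu(f)=-\int\log|\det Df|E^s|\rd\nu=\int\log|\det Df|E^u|\rd\nu .
\]
By \cite{LY} applied to $f$, the measure $\nu$ is a Gibbs $u$-state of $f$. Its support is a compact invariant union of unstable leaves, so it equals $M$. This contradicts $Y\ne M$.
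\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof that {\rm (3)} implies {\rm (2)} and {\rm (2)} implies {\rm (1)}]
Assume (3). By Theorem \ref{A}, it suffices to show that every ergodic $\nu$ is reachable. By Lemma \ref{open} we may assume that $\nu(O_\e)=0$ for some $\e$. Then $\nu$ is carried by $Y=M\setminus O_\e$. This is a compact invariant union of stable leaves, and $Y\neq M$ by Proposition \ref{stable}. If $W^s$ is $f$-minimal, that is impossible. In the volume-preserving case, $\nu$ is reachable by Lemma \ref{conservative} and Proposition \ref{SH}.

That (2) implies (1) is Lemma \ref{upper}.
\end{proof}

\begin{proof}[Proof that {\rm (1)} implies {\rm (3)}]
Suppose that $K\ne M$ is a nonempty compact invariant union of unstable leaves. Some invariant measure is not carried by $K$. In the first case, take the volume. In the second, choose a small ball $B(y,3r)$ disjoint from $K$ and apply Lemma \ref{minimal} repeatedly to $f^{-1}$, with $\delta=r$. The resulting nested stable disks contain a point whose backward orbit visits $\overline{B(y,2r)}$ with bounded gaps. Any limit of its empirical measures will do.

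Hence $\phi=\beta\,d(\cdot,K)$ has $P(\phi)>h_{\rm top}(f)$ for large $\beta$, and no measure on $K$ is an equilibrium state for it. Starting from a disk in $K$, we contradict (1). So $W^u$ is $f$-minimal.

Now fix $D$ and $\phi$. Put $\phi_t=\Phi^u+t(\phi-\Phi^u)$ and $p_n(t)=\frac1n\log Z_n(D,\phi_t)$. Then $p_n(0)\to0$ and $p_n'(t)=\int(\phi-\Phi^u)\rd\mu_n$, where $\mu_n$ is built from $\phi_t$. Every equilibrium state $\mu$ for $\phi_t$ gives a supporting line at $t$, of slope $\int(\phi-\Phi^u)\rd\mu$, to the convex function $t\mapsto P(\phi_t)$. So (1) implies $p_n'(t)\to\frac{\mathrm d}{\mathrm dt}P(\phi_t)$ wherever this derivative exists. Integrating over $[0,1]$ with bounded convergence, we obtain
\begin{equation}\label{shift}
\lim_n\frac1n\log Z_n(D,\phi)=P(\phi)-P(\Phi^u)\quad\text{for all $D$ and }\phi .
\end{equation}

Suppose that some invariant measure has $\chi^c>0$. Then so does some ergodic measure $\nu$, and by (d) there is a periodic point $p$. Let $\phi^\beta$ be $-\beta$ times the distance to the orbit of $p$. For $D=W^u(p,1)$ and large $n$, the set $f^nD$ contains $W^u(f^np,1)$, so $Z_n(D,\phi^\beta)\ge e^{-o(n)}$. By \eqref{shift}, $P(\Phi^u)\le P(\phi^\beta)$. As $\beta\to\infty$, the equilibrium states of $\phi^\beta$ converge to the periodic measure, so $P(\phi^\beta)\to0$ by (c). Thus $P(\Phi^u)\le0$.

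Now \eqref{shift} and Proposition \ref{obstruction} give $P(\phi)\le P(\phi-\psi)$ for all $\phi$. By induction, $k\chi^c(\nu)\le P(k\psi)\le P(0)$ for every $k\ge1$, which is absurd.
\end{proof}

\section{Examples}\label{secD}

We now prove Theorem \ref{D}. In the first two examples there is a weakly repelling fixed point $p$. A typical orbit can stay near $p$ for a long time only after spending a comparable time elsewhere.

\subsection{The construction}

Put $\zeta(t)=e^{-\sqrt t}$ for part (1) and $\zeta(t)=t^{-1/2}$ for part (2), where $t\ge1$. Near $0\in\mathbb R$ define an odd function $v$ by $v(\zeta(t))=-\zeta'(t)$. Explicitly,
\[
v(s)=\frac{s}{2\log(1/|s|)}\quad\text{in part (1)},\qquad v(s)=\frac{s^3}2\quad\text{in part (2)}.
\]
The function $v$ is increasing, and is $C^1$ in part (1) and $C^\infty$ in part (2). The local flow $X_\tau$ of $\dot s=-v(s)$ has the same regularity. In the coordinate $t$ given by $|s|=\zeta(t)$, it is the translation $t\mapsto t+\tau$.

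Let $B$ be a symmetric hyperbolic automorphism of $\T^2$ with positive eigenvalues. In orthonormal coordinates near $0$ it reads $B(u,s)=(\Lambda u,s/\Lambda)$, with $\Lambda>1$. Fix a small $\rho>0$ and then a large $t_0$. Choose an odd diffeomorphism $b$ of $\mathbb R$, smooth away from $0$, such that
\[
b=X_1\text{ for }|s|\le\zeta(t_0-1),\qquad b(s)=s/\Lambda\text{ for }|s|\ge\rho,\qquad 0<b'(s)<1\text{ for }s\ne0 .
\]
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\rho,\rho]$ and supported in $(-2\rho,2\rho)$. Define a diffeomorphism $B_0$ of $\T^2$ by
\[
B_0(u,s)=\big(\Lambda u,\ \chi(u)b(s)+(1-\chi(u))s/\Lambda\big)\quad\text{for }|u|\le2\rho,\ |s|\le\rho,
\]
and $B_0=B$ elsewhere.

Let $A$ be a hyperbolic automorphism of $\T^2$ with two fixed points $x_0\ne x_1$, whose stable eigenvalue has modulus less than $\frac12\min b'$. Choose smooth functions $a(x,u)$ and $\kappa(t)$ with values in $[0,1]$ as follows:
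\begin{itemize}
\item $a=1$ near $(x_0,0)$, and $a=0$ if $|u|\ge\rho/2$ or if $x$ lies in a small ball $B(x_1,3c_0)$;
\item $\kappa=0$ for $t\le t_0+1$, $\kappa=1$ for large $t$, and $0\le\kappa'\le1/4$.
\end{itemize}
In $\T^2\times\T^2$ put
\[
Q=\{(x,u,s):|u|\le\rho,\ |s|\le\zeta(t_0)\},\qquad\Sigma=Q\cap\{s=0\}.
\]
Let $0<\eta\le1$. Define $\Theta$ to be the identity outside $Q$ and on $\Sigma$. On $Q\setminus\Sigma$ let it preserve $x$, $u$ and the sign of $s$, and act by
\[
t\mapsto t-(1+\eta)\,a(x,u)\,\kappa(t).
\]
The $t$-derivative of this map lies in $[1/2,1]$, and near $\Sigma$ the map is $s\mapsto X_{-(1+\eta)a(x,u)}(s)$. So $\Theta$ is a diffeomorphism, as regular as $v$. Our example is
\[
f=(A\times B_0)\circ\Theta .
\]
Note that $f^{-1}\Sigma\subset\Sigma$, and that $\|Df^{\pm1}\|$ has a bound $L$ independent of $\eta$.

\subsection{Proof of Theorem \ref{D}(1) and (2)}

Let $E^c$ be the line field $\partial_s$, and let $E^{cs}$ be its sum with the stable direction of $A$. Both are invariant. The second is tangent to a linear foliation $W^{cs}$ with dense leaves.

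\begin{lemma}\label{growth}
The map $f$ is partially hyperbolic with center $E^c$. It satisfies {\bf (C1)}, and it satisfies {\bf (C2)} with $g=CG$, where $G(n)=\sqrt{1+n}\,e^{\sqrt{\eta n}}$ in part {\rm (1)} and $G(n)=(1+n)^{3/2}$ in part {\rm (2)}.
\end{lemma}

\begin{proof}
Define a weight $w\ge1$ by $w=v(\zeta(t_0))/v(|s|)$ on $Q\setminus\Sigma$ and $w=1$ outside $Q$. We claim that
\begin{equation}\label{weight}
w(fz)\,\|Df|E^c_z\|\le w(z)\quad\text{for }z\notin\Sigma .
\end{equation}
Let $s$ and $s'$ be the last coordinates of $z$ and $fz$. If $z\in Q$, then $\|Df|E^c_z\|\le v(|s'|)/v(|s|)$ and $w(fz)\le v(\zeta(t_0))/v(|s'|)$. If $z\notin Q$ and $fz\in Q$, then $\zeta(t_0)<|s|\le\zeta(t_0-1)$ and $s'=X_1(s)$, so the left side of \eqref{weight} is $v(\zeta(t_0))/v(|s|)\le1$. In the remaining case both weights are $1$ and $\|Df|E^c_z\|\le1$. This proves the claim.

By \eqref{weight}, $\|Df^n|E^c_z\|\le1$ for all $z\notin Q$ and $n\ge0$. Suppose instead that the first $k$ points of an orbit lie in $Q\setminus\Sigma$. In these $k$ steps the coordinate $t$ changes to some $t'\ge\max\{t_0,t-\eta k\}$, and the center derivative is at most $\zeta'(t')/\zeta'(t)\le G(k)$. Hence $\|Df^n|E^c\|\le G(n)$ off $\Sigma$, and everywhere by continuity. Also $\|Df|E^c\|\ge\frac12\min b'$.

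On the quotients $E^{cs}/E^c$ and $TM/E^{cs}$, the derivative of $f$ acts as $A\times B$ does. The first is contracted more strongly than $E^c$, and the second is uniformly expanded. The cone criterion gives invariant complements $E^s$ and $E^u$. It follows that $\|Df^n|E^{cs}\|\le CG(n)$.
\end{proof}

\begin{lemma}\label{dense}
There is $C$, independent of $\eta$, with the following property. For every $R>0$ there is $C_R$ such that, for all $q\in\T^4$ and $0<r\le1/2$, the set $f^{-m}W^{cs}(q,r)$ contains a center-stable ball of radius $R$ whenever
\[
m\ge C\log^2(1/r)+C_R\ \text{ in part {\rm (1)}},\qquad m\ge r^{-C}+C_R\ \text{ in part {\rm (2)}}.
\]
\end{lemma}

\begin{proof}
We first consider center segments $J$ under $B_0$. Let $|J|=\ell\le\ell_0$, with $\ell_0$ small. At least half of $J$ lies outside $\{|u|\le2\rho,\ |s|<\ell/4\}$. Near $0$ we have $b'=\zeta'(t+1)/\zeta'(t)$. This is at most $\exp(-1/(3\log(1/|s|)))$ in part (1), and equals $(1+s^2)^{-3/2}$ in part (2). So, for some $c_1>0$,
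\[
|B_0J|\le\Big(1-\frac{c_1}{\log(1/\ell)}\Big)\ell,\qquad\text{respectively}\qquad|B_0J|\le(1-c_1\ell^2)\ell .
\]
Under backward iteration, $\log^2(1/\ell)$ (respectively $\ell^{-2}$) therefore drops by at least $2c_1$ at each step, until the length exceeds $\ell_0$. From then on, subdividing shows that the length grows exponentially. Thus $|B_0^{-j}J|\ge R'$ as soon as
\begin{equation}\label{time}
j\ge C\log^2(1/\ell)+C_{R'},\qquad\text{respectively}\qquad j\ge C\ell^{-2}+C_{R'} .
\end{equation}

Every sufficiently long stable segment of $A$ meets $W^u_A(x_1,c_0)$. So for some $k\le C\log(1/r)$, the set $f^{-k}W^{cs}(q,r/2)$ contains a point whose first coordinate $x'$ lies in $W^u_A(x_1,c_0)$. Then $f^{-k}W^{cs}(q,r)$ contains a product $I\times J$, centered at that point, of a stable segment of $A$ and a center segment, both of length $\ell=\min\{\ell_0,L^{-k}r/2\}\ge r^{C}$.

Let $j$ satisfy \eqref{time}. After enlarging $C$, the segment $A^{-j}I$ contains the stable segment $I'$ of length $c_0$ centered at $A^{-j}x'$. The segments $A^iI'$, $0\le i\le j$, lie in $B(x_1,3c_0)$, over which $\Theta$ is the identity. Hence
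\[
f^{-k-j}W^{cs}(q,r)\supset I'\times B_0^{-j}J,\qquad|B_0^{-j}J|\ge R'.
\]

Finally, choose $k_1=k_1(R)$ with $|A^{-k_1}I'|\ge2R$. On the universal cover, $f^{-k_1}$ differs from $(A\times B)^{-k_1}$ only in the coordinate $s$, and by a bounded amount. If $R'$ is large in terms of $R$, it follows that $f^{-k_1}(I'\times B_0^{-j}J)$ contains a product of two segments of length $2R$. Take $m=k+j+k_1$.
\end{proof}

The leaves of $W^{cs}$ are uniformly dense and uniformly transverse to $W^u$. So for each $\delta$ there is $R$ such that every center-stable ball of radius $R$ meets every unstable disk of radius $\delta$. By Lemma \ref{dense}, $f^mW^u(x,\delta)$ then meets every $W^{cs}(q,r)$, for all $m$ as in that lemma.

Since $W^u(x)\supset f^mW^u(f^{-m}x,1)$, the foliation $W^u$ is minimal. Taking $r=\min\{1/2,\e/g(n)\}$ gives \eqref{hit}. In part (1) we have $\log(1/r)=\sqrt{\eta n}+O(\log n)$, so
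\[
h(n)=C\eta n+o(n),
\]
and we choose $\eta\le c/C$. In part (2), $h$ is polynomial.

It remains to find the potential. Let $p=(x_0,0)$, which is fixed by $f$. Choose an open neighborhood $U$ of $p$ such that $U\cup fU\subset Q$ and $a\kappa=1$ on $U\setminus\Sigma$. Define $T=t-t_0\ge0$ on $Q\setminus\Sigma$ and $T=0$ outside $Q$. An orbit enters $Q$ with $t\le t_0+1$. Inside $Q$, the coordinate $t$ increases by at most $1$ per step, and on $U$ it decreases by $\eta$. Therefore
\[
T\circ f\le T+1-(1+\eta)\mathbf 1_U\quad\text{off }\Sigma .
\]
Summing along orbits gives $(1+\eta)S_n\mathbf 1_U\le n+T$. If $\overline D$ misses the closed nowhere dense set $\Sigma$, then $T$ is bounded on $D$. So, whatever the potential, every accumulation point $\mu$ of $\mu_n$ has $\mu(U)\le1/(1+\eta)$.

Take a smooth $\phi\le0$ with $\phi(p)=0$ and $\phi=-\beta$ outside $U$, where $\beta\eta/(1+\eta)>h_{\rm top}(f)$. Then
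\[
P_\mu(\phi)\le h_{\rm top}(f)-\frac{\beta\eta}{1+\eta}<0=P_{\delta_p}(\phi)\le P(\phi),
\]
so $\mu$ is not an equilibrium state. \qed

\subsection{Proof of Theorem \ref{D}(3)}

Furstenberg \cite{Fu} constructed a $C^\infty$ diffeomorphism $F(y,z)=(y+\alpha,z+\varphi(y))$ of $\T^2$ that is minimal but not uniquely ergodic. It preserves area, and $\|DF^{\pm n}\|=O(n)$. So $f=A\times F$ is volume-preserving and partially hyperbolic, with two-dimensional center and zero center exponents. The closure of each strong leaf is a torus $\T^2\times\{w\}$, so both strong foliations are $f$-minimal.

Choose $F$-ergodic measures $\nu_1,\nu_2$ and a smooth function $\phi$ on the second factor with $\int\phi\rd\nu_1<\int\phi\rd\nu_2$. Let $w$ be generic for $\nu_1$, and let $D\subset\T^2\times\{w\}$. Any accumulation point $\mu$ of $\mu_n$ projects to $\nu_1$. Since $F$ has zero entropy,
\[
P_\mu(\phi)\le h_{\rm top}(A)+\int\phi\rd\nu_1<P_{\mathrm{Leb}\times\nu_2}(\phi).
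\]
Thus \Eq\ fails. \qed

\begin{thebibliography}{99}

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BBI} M. Brin, D. Burago and S. Ivanov, On partially hyperbolic diffeomorphisms of 3-manifolds with commutative fundamental group, in \emph{Modern dynamical systems and applications}, Cambridge Univ. Press, 2004.

\bibitem{BK} M. Brin and A. Katok, On local entropy, in \emph{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem{CPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, Equilibrium measures for some partially hyperbolic systems, \emph{J. Mod. Dyn.} 16 (2020).

\bibitem{Cr} S. Crovisier, Partial hyperbolicity far from homoclinic bifurcations, \emph{Adv. Math.} 226 (2011).

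\bibitem{CP} S. Crovisier and R. Potrie, Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms, arXiv:2607.04496.

\bibitem{DFPV} L. J. D\'iaz, T. Fisher, M. J. Pacifico and J. L. Vieitez, Entropy-expansiveness for partially hyperbolic diffeomorphisms, \emph{Discrete Contin. Dyn. Syst.} 32 (2012).

\bibitem{DGS} L. J. D\'iaz, K. Gelfert and B. Santiago, Weak* and entropy approximation of nonhyperbolic measures: a geometrical approach, \emph{Math. Proc. Cambridge Philos. Soc.} 169 (2020).

\bibitem{DQ} C. Dong and Q. Qiao, Construction of equilibrium states revisited, arXiv:2510.14313.

\bibitem{Fu} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961).

\bibitem{GLW} \'E. Ghys, R. Langevin and P. Walczak, Entropie g\'eom\'etrique des feuilletages, \emph{Acta Math.} 160 (1988).

\bibitem{Go} N. Gourmelon, Adapted metrics for dominated splittings, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

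\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HY} H. Hu and L.-S. Young, Nonexistence of SBR measures for some diffeomorphisms that are ``almost Anosov'', \emph{Ergodic Theory Dynam. Systems} 15 (1995).

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms. I, \emph{Ann. of Math.} 122 (1985).

\bibitem{PP1} D. Parmenter and M. Pollicott, Gibbs measures for hyperbolic attractors defined by densities, \emph{Discrete Contin. Dyn. Syst.} 42 (2022).

\bibitem{PP2} D. Parmenter and M. Pollicott, Constructing equilibrium states for some partially hyperbolic attractors via densities, arXiv:2210.10701.

\bibitem{PS} Ya. Pesin and Ya. Sinai, Gibbs measures for partially hyperbolic attractors, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{PuS} E. Pujals and M. Sambarino, A sufficient condition for robustly minimal foliations, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

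\bibitem{Sh} M. Shub, Topologically transitive diffeomorphisms of $T^4$, in Lecture Notes in Math. 206, Springer, 1971.

\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem{Wu} W. Wu, On the continuity of topological entropy of certain partially hyperbolic diffeomorphisms, arXiv:2108.13840.

\bibitem{YZ} D. Yang and J. Zhang, Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes, \emph{J. Inst. Math. Jussieu} 19 (2020).

\bibitem{Za} Y. Zang, Unstable entropy and volume growth for partially hyperbolic diffeomorphisms, arXiv:2611.13682.

\end{thebibliography}

\end{document}
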